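\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{The Picone identity and a Lyapunov functional: Short proofs of
uniqueness and global attractivity in Population Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives short proofs of the uniqueness theorems of
Fern\'andez-Rinc\'on and L\'opez-G\'omez for superlinear indefinite equations
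and for diffusive Lotka--Volterra systems. For the equation, one integral
identity replaces bifurcation and continuation, and covers every exponent
$p>1$. For the systems, one explicit Lyapunov functional replaces the fixed
point index and the theory of monotone semiflows. It treats together
symbiosis and competition, coexistence and extinction, and all the borderline
cases.
\end{abstract}

\begin{keyword}
Picone identity \sep Lyapunov functional \sep superlinear indefinite problems
\sep Lotka--Volterra systems \sep coexistence states \sep global dynamics
\MSC[2020] 35J61 \sep 35J57 \sep 35K57 \sep 35B40 \sep 92D25
\end{keyword}
\end{frontmatter}

\section{Introduction}

Vito Volterra and Mauro Picone both studied in Pisa, a generation apart. In
1910 Picone published the identity that bears his name \cite{Pi}, which
compares two solutions of linear equations through their quotient. In 1926
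Volterra, prompted by the statistics of the Adriatic fisheries, analyzed
interacting populations by means of the function $u-U\log u$, where $U$ is an
equilibrium density. In a heterogeneous habitat the equilibrium varies in
space, and the two devices have to be fitted to each other. This paper shows
how to do so at no cost in the hypotheses of the theorems described below.

The main result of S. Fern\'andez-Rinc\'on \& J. L\'opez-G\'omez \cite{FL}
consists of three uniqueness theorems, numbered 3.8, 5.3 and 6.2 in the arXiv
version, to which we refer throughout. Our goal is to prove all three, in full
generality, by simpler means. Besides a weak form of the Picone identity,
proved in Section \ref{s2}, we only use textbook elliptic and parabolic theory
and the Schauder fixed point theorem. No result of \cite{FL} is invoked.

Section \ref{s3} deals with the problem
\begin{equation}\label{1.1}
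\cL u=\lambda u-a(x)u^p\ \text{ in }\Om,\qquad \cB u=0\ \text{ on }\partial\Om,
\end{equation}
where $\cL$ is a self-adjoint elliptic operator, $\cB$ is a mixed boundary
operator and $a$ may change sign. Extending R. G\'omez-Re\~nasco \&
J. L\'opez-G\'omez \cite{GL}, Theorem 3.8 of \cite{FL} decides, for $p\ge2$,
when \eqref{1.1} has a stable positive solution, and shows that it must be the
minimal one. That proof uses local bifurcation, a second order analysis of the
turning points and global continuation. Here, for all $p>1$, the sign of the
linearized eigenvalue is read off from one identity. Behind it lies the
Bernoulli substitution $w\mapsto w^{1-p}$, applied to a quotient of positive
functions. It is akin to the device of K. J. Brown \& P. Hess \cite{BH} of
testing the linearization against the nonlinearity. The descriptions of the
solution curves in \cite[Th. 3.6, 3.7, 4.1]{FL} are not needed, and we do not
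revisit them.

Sections \ref{s4} and \ref{s5} deal with the system
\begin{equation}\label{1.2}
\left\{\begin{array}{ll}
\partial_tu_1+d_1\cL_1u_1=u_1(\lambda-au_1+bu_2)&\text{in }\Om\times(0,\infty),\\
\partial_tu_2+d_2\cL_2u_2=u_2(\mu+cu_1-du_2)&\text{in }\Om\times(0,\infty),\\
\cB_1u_1=\cB_2u_2=0&\text{on }\partial\Om\times(0,\infty),
\end{array}\right.
\end{equation}
whose coefficients are continuous on $\bar\Om$, with $a,d,d_1,d_2>0$ there.
It is symbiotic if $b,c>0$ and competitive if $b,c<0$. Put
\[
\kappa:=\frac{|bc|}{ad},\qquad \omega:=\frac{ad^2}{|c|^3}\frac{d_2}{d_1},\qquad
F_\pm(k):=\frac{27-18k-k^2\pm(9-k)^{3/2}(1-k)^{1/2}}{8}.
\]
Theorems 5.3 and 6.2 of \cite{FL} determine the global dynamics when
\begin{equation}\label{1.3}
\kappa\lneq1\quad\text{and}\quad
\max_{\bar\Om}\,\omega F_-(\kappa)\le\min_{\bar\Om}\,\omega F_+(\kappa),
\end{equation}
assuming also $\max(c/d)<\min(a/b)$ in the symbiotic case. Their proofs first
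show that every coexistence state is linearly stable, with cubic test
functions that go back to X. He \& W.-M. Ni \cite{HN}. They then compute the
fixed point index of each kind of steady state, discuss six parameter regions
and their boundaries, and finish with the theory of monotone systems. We
replace these steps, as far as uniqueness and attractivity are concerned, by
one computation: \emph{if $U$ is a steady state that no absent species can
invade, multiply the $i$-th equation by}
\begin{equation}\label{1.4}
\frac{|u_i-U_i|\,(u_i-U_i)}{d_i\,u_i}.
\end{equation}
This produces a Lyapunov functional, whether or not $U_i$ vanishes, and shows
that $U$ attracts all positive solutions.

The closest earlier argument is that of W. Ni, J. Shi \& M. Wang \cite{NSW}.
They combine an inequality of Picone type with the weighted Volterra
functional given by the multiplier $U_i(u_i-U_i)/(d_iu_i)$. Its dissipation
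involves $U$, so their criterion requires a bound on the oscillation of the
unknown quotient $U_1/U_2$. With \eqref{1.4} the reaction terms yield a
function of $x$ and $u-U$ alone. X. Bai \& F. Li \cite{BL} had already avoided
the linearization at coexistence states by comparing steady states directly,
with convergence obtained from monotonicity. The scheme ``a saturated
equilibrium exists, and it attracts'' is classical for ordinary differential
equations; see B. S. Goh \cite{Goh}, Y. Takeuchi \& N. Adachi \cite{TA} and
J. Hofbauer \& K. Sigmund \cite{HS}. To our knowledge, the functional given by
\eqref{1.4} and the use of Lemma \ref{le3.2} are new.

\section{A weak form of the Picone identity}\label{s2}

\noindent The setting is that of \cite{FL}. The set $\Om\subset\mathbb R^N$ is
a bounded domain of class $\cC^2$, and $\cL=-\operatorname{div}(A\nabla\cdot)+C$,
where $A$ is symmetric, positive definite and of class $\cC^1$ on $\bar\Om$,
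and $C\in\cC(\bar\Om)$. The boundary splits into two disjoint closed sets,
$\Gamma_D$ and $\Gamma_R$, with $\cB u=u$ on $\Gamma_D$ and
$\cB u=\langle A\nabla u,\mathrm n\rangle+\beta u$ on $\Gamma_R$. The function
$\beta\in\cC(\Gamma_R)$ may change sign. Set
\[
V:=\{u\in H^1(\Om):u|_{\Gamma_D}=0\},\qquad
\mathfrak a(u,v):=\int_\Om\big(\langle A\nabla u,\nabla v\rangle+Cuv\big)
+\int_{\Gamma_R}\beta uv.
\]
Unless otherwise stated, $\cL u=f$ means that $u\in V$ and
$\mathfrak a(u,v)=\int_\Om fv$ for all $v\in V$, so it includes the boundary
condition. For complex functions, $\mathfrak a$ and $\langle\cdot,\cdot\rangle$
are extended bilinearly.

Let $\delta:=\operatorname{dist}(\cdot,\Gamma_D)$, or $\delta:=1$ if
$\Gamma_D=\emptyset$. Let $X$ be the space of the $u\in\cC(\bar\Om)$ with
finite norm $\sup_\Om|u|/\delta$. We write $u\gg0$ if $u\in X$ and
$\inf_\Om u/\delta>0$. For $D\in\cC(\bar\Om;(0,\infty))$ and
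$q\in L^\infty(\Om)$, the principal eigenvalue of $D\cL+q$ is
\begin{equation}\label{2.1}
\sigma[D\cL+q]:=\min_{v\in V\setminus\{0\}}
\frac{\mathfrak a(v,v)+\int_\Om qv^2/D}{\int_\Om v^2/D}.
\end{equation}
We use the following standard facts (see \cite{GT,LG,Nit} for the elliptic ones
and \cite{He,LSU} for the parabolic ones). An index $i$ refers to
$(\cL_i,\cB_i)$.
\begin{enumerate}
\item[(E1)] The minimizers in \eqref{2.1} are the nonzero multiples of an
eigenfunction $\varphi\gg0$, and no other eigenvalue has a nonnegative
eigenfunction. The principal eigenvalue is continuous and strictly increasing
in $q$.
\item[(E2)] Solutions of $(D\cL+q)u=f\in L^\infty(\Om)$ lie in $X$, and likewise
for linear systems coupled through bounded terms of order zero. If
$\sigma[D\cL+q]>0$, the comparison principle holds, and
$(D\cL+q)^{-1}:L^\infty(\Om)\to X$ is compact and sends each $f\gneq0$ to a
function $\gg0$.
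\item[(P)] The comparison principle holds for $\partial_t+D\cL+q$. Bounded
nonnegative data determine a unique maximal solution of \eqref{1.2}. For $t>0$,
$u_i$ is continuous into $X_i$ and of class $\cC^1$ into $L^2(\Om)$, with
$u_i(t)\gg0$ if $u_i(0)\ne0$ and $u_i(t)=0$ otherwise. A bounded solution is
global, and $\{u(t):t\ge1\}$ is relatively compact in $X_1\times X_2$. Among
uniformly bounded solutions, uniform convergence of the data implies
convergence in $X_1\times X_2$ at each $t>0$.
\end{enumerate}
Near $\Gamma_R$ these facts only involve H\"older estimates and comparison with
a larger constant $\beta$. So the continuity of $\beta$ is enough.

The next lemma is the Picone identity. Taking $\zeta=g(v/u)$ gives the form in
which it is applied in \cite{BCN,FL}.

\begin{lemma}\label{le2.1}
Let $u\gg0$ and $v\in X$, with $v$ possibly complex and
$\cL u,\cL v\in L^2(\Om)$. If $\zeta\in H^1_{\rm loc}(\Om)$ is bounded and
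$u\nabla\zeta\in L^2(\Om)$, then
\begin{equation}\label{2.2}
\int_\Om\zeta\,(u\cL v-v\cL u)
=\int_\Om u^2\Big\langle A\nabla\frac vu,\nabla\zeta\Big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
The functions $u\zeta$ and $v\zeta$ belong to $H^1(\Om)$ and are $O(\delta)$,
so they lie in $V$. The left-hand side is therefore
\[
\mathfrak a(v,u\zeta)-\mathfrak a(u,v\zeta)
=\int_\Om\langle A(u\nabla v-v\nabla u),\nabla\zeta\rangle .\qedhere
\]
\end{proof}

The quotient $w=v/u$ is bounded and $u\nabla w=\nabla v-w\nabla u\in L^2(\Om)$.
Hence products and $\cC^1$ functions of such quotients are admissible choices
of $\zeta$. We use no others.

\section{Uniqueness of the stable solution in superlinear indefinite problems}
\label{s3}

\noindent In this section $p>1$, $\lambda\in\mathbb R$ and
$a\in\cC(\bar\Om)\setminus\{0\}$. Let $\varphi_0\gg0$ be the eigenfunction of
$\sigma_0:=\sigma[\cL]$ with $\int_\Om\varphi_0^2=1$. Solutions of \eqref{1.1}
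are understood to be bounded, so (E1) gives $u\gg0$ for every solution
$u\gneq0$. Such a solution is linearly stable, neutrally stable or linearly
unstable according as
\[
\tau=\tau(u):=\sigma[\cL-\lambda+pau^{p-1}]
\]
is positive, zero or negative. The next result contains the four assertions of
\cite[Th. 3.8]{FL}.

\begin{theorem}\label{th3.1}
The following assertions hold.
\begin{enumerate}[{\rm i)}]
\item If $\lambda\le\sigma_0$, all positive solutions of \eqref{1.1} are
linearly unstable.
\item If $\lambda>\sigma_0$ and \eqref{1.1} has a positive solution, then it
has a minimal one. This one is linearly or neutrally stable, and all the
others are linearly unstable.
\item A linearly stable positive solution exists for some $\lambda$ if, and
only if, $\cD:=\int_\Om a\varphi_0^{p+1}>0$.
\end{enumerate}
\end{theorem}

The proof rests on the following identity, where
$\cN(v):=\cL v-\lambda v+av^p$.

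\begin{lemma}\label{le3.2}
Let $u$ be a positive solution of \eqref{1.1}, and let $\psi\gg0$ be an
eigenfunction of $\tau=\tau(u)$. Given $v\gg0$ with $\cL v\in L^\infty(\Om)$,
set
\[
w:=\frac vu,\qquad
J:=p(p-1)\int_\Om u\psi\,w^{-p-1}\langle A\nabla w,\nabla w\rangle\ge0 .
\]
Then
\begin{equation}\label{3.1}
\tau\int_\Om u\psi\,w^{1-p}+(p-1)\int_\Om\psi\,w^{-p}(\cL-\lambda)v=-J,
\end{equation}
and consequently
\begin{equation}\label{3.2}
\tau\int_\Om u\psi\,(1-w^{1-p})=(p-1)\int_\Om\psi\,w^{-p}\cN(v)+J .
\end{equation}
\end{lemma}
\begin{proof}
Put $y:=\psi/u$ and $I:=\int_\Om u^2w^{-p}\langle A\nabla w,\nabla y\rangle$.
Apply \eqref{2.2} to $(u,\psi)$ with $\zeta=w^{1-p}$, and to $(u,v)$ with
$\zeta=yw^{-p}$. This gives
\begin{align*}
\int_\Om u\psi\,w^{1-p}\big[\tau-(p-1)au^{p-1}\big]&=-(p-1)I,\\
\int_\Om\psi\,w^{-p}(\cL-\lambda)v+\int_\Om u\psi\,w^{1-p}au^{p-1}
&=I-\frac J{p-1}.
\end{align*}
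The first line plus $p-1$ times the second is \eqref{3.1}. For $v=u$ it reads
$\tau\int_\Om u\psi=(p-1)\int_\Om\psi au^p$. Subtracting \eqref{3.1} from this,
and using $u^p=w^{-p}v^p$, we get \eqref{3.2}.
\end{proof}

By a \emph{supersolution} we mean a function $v\gg0$ with
$0\le\cN(v)\in L^\infty(\Om)$. The next lemma is the usual monotone iteration
(see H. Amann \cite{Am}).

\begin{lemma}\label{le3.3}
If $\lambda>\sigma_0$ and there is a supersolution, then \eqref{1.1} has a
positive solution $u_{\min}$ lying below every supersolution. Moreover,
$\tau(u_{\min})\ge0$.
\end{lemma}
\begin{proof}
Fix $\eps_0>0$ such that $\cN(\eps\varphi_0)<0$ in $\Om$ for $0<\eps\le\eps_0$.
Given a supersolution $v$, take $m>-\sigma_0$ such that
$s\mapsto(\lambda+m)s-a(x)s^p$ increases on $[0,\max v]$ for every $x$. Let
$\eps:=\inf_\Om v/\varphi_0>0$. If $\eps\le\eps_0$, then
$(\cL+m)(v-\eps\varphi_0)>0$, so $v-\eps\varphi_0\gg0$, against the definition
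of $\eps$. Thus $\eps_0\varphi_0\le v$. By (E2), the iterates
\[
u_0:=\eps_0\varphi_0,\qquad u_{n+1}:=(\cL+m)^{-1}[(\lambda+m)u_n-au_n^p]
\]
increase to the least solution, $u_{\min}$, between $\eps_0\varphi_0$ and $v$.
This description does not depend on $m$, and for large $m$ the iterates stay
below any other prescribed supersolution. This proves the first assertion.

Let $\psi\gg0$ be an eigenfunction of $\tau=\tau(u_{\min})$. As $s\downarrow0$,
we have $\cN(u_{\min}-s\psi)=s\psi\,(-\tau+o(1))$ uniformly in $\Om$. If
$\tau<0$, this gives a supersolution strictly below $u_{\min}$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3.1}]
Note that $J=0$ only if $w$ is constant.

i) For $v=\varphi_0$, \eqref{3.1} becomes
\[
\big[\tau+(p-1)(\sigma_0-\lambda)\big]\int_\Om u\psi\,w^{1-p}=-J .
\]
If $\lambda\le\sigma_0$ and $\tau\ge0$, then $\lambda=\sigma_0$ and $J=0$. So
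$u$ is a multiple of $\varphi_0$ and $au^p=0$, which contradicts $a\ne0$.

ii) Lemma \ref{le3.3} provides the minimal solution, with $\tau(u_{\min})\ge0$.
Let $u$ be any positive solution with $\tau(u)\ge0$, and take $v=u_{\min}$ in
\eqref{3.2}. As $w\le1$, the left-hand side is at most $0$. Hence $J=0$ and $w$
is constant. Then $0=\cN(wu)=(w^p-w)au^p$ forces $w=1$.

iii) If $u$ is linearly stable, then $\lambda>\sigma_0$ by i). As in
\cite{BCN}, \eqref{2.2} with $v=\varphi_0$ and $\zeta=(\varphi_0/u)^p$ gives
\[
\cD\ge(\lambda-\sigma_0)\int_\Om\varphi_0^{p+1}u^{1-p}>0 .
\]
Conversely, let $\cD>0$. Since $\cD\varphi_0-a\varphi_0^p$ is orthogonal to
$\varphi_0$, it equals $(\cL-\sigma_0)z$ for some $z\in X$. Take
$v:=s\varphi_0+s^pz$ and $\lambda:=\sigma_0+s^{p-1}\cD/2$. As $s\downarrow0$,
uniformly in $\Om$,
\[
v=s\varphi_0\,(1+o(1)),\qquad \cN(v)=s^p\varphi_0\,(\cD/2+o(1)).
\]
For small $s$, Lemma \ref{le3.3} yields a positive solution $u\le v$. In
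\eqref{3.2} we now have $w\ge1$ and a positive right-hand side. Therefore
$\tau(u)>0$.
\end{proof}

\section{Global dynamics of a general class of Lotka--Volterra systems}
\label{s4}

\noindent In this section $b$ and $c$ have arbitrary signs, and all solutions
of \eqref{1.2} are nonnegative. We write the right-hand sides as $u_if_i(u)$,
so that
\[
f(u)-f(U)=-M(u-U),\qquad M:=\begin{pmatrix}a&-b\\-c&d\end{pmatrix}.
\]
Our hypothesis, which follows from \eqref{1.3} by Lemma \ref{le5.1}, is this.
\begin{enumerate}
\item[(H)] There is $x_0\in\Om$ with $\kappa(x_0)<1$. There are constants
$\xi_1,\xi_2>0$ such that, with $\rho_i:=\xi_i/d_i$,
\[
P(x,s_1,s_2):=\rho_1s_1^2(as_1-|b|s_2)+\rho_2s_2^2(ds_2-|c|s_1)\ge0
\]
for all $x\in\Om$ and $s_1,s_2\ge0$.
\end{enumerate}
It implies that $\det M(x_0)>0$ and that, for all $y\in\mathbb C^2$,
\begin{equation}\label{4.1}
S(x,y):=\re\sum_{i=1}^2\rho_i|y_i|\,\bar y_i\,(My)_i\ge P(x,|y_1|,|y_2|)\ge0 .
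\end{equation}

Given a bounded steady state $U$, put $\cT_i:=d_i\cL_i-f_i(U)$. Then
$\cT_iU_i=0$. By (E1), either $U_i=0$, or $U_i\gg0$ and $\sigma[\cT_i]=0$. We
call $U$ \emph{saturated} if
\[
\sigma[\cT_1]\ge0\quad\text{and}\quad\sigma[\cT_2]\ge0 .
\]
In particular, every \emph{coexistence state} ($U_1,U_2\gg0$) is saturated.
The linearization at $U$ is
\begin{equation}\label{4.2}
\cT_i\varphi_i+U_i(M\varphi)_i=\tau\varphi_i,\qquad i=1,2 .
\end{equation}
The state is linearly stable if all the eigenvalues $\tau$ have positive real
part, and linearly unstable if some eigenvalue has negative real part.

\begin{theorem}\label{th4.1}
Assume {\rm(H)}.
\begin{enumerate}[{\rm a)}]
\item If $b^+c^+<ad$ on $\bar\Om$, then \eqref{1.2} has exactly one saturated
steady state. Every solution with bounded data $u_1(0),u_2(0)\gneq0$ is global
and converges to it in $X_1\times X_2$, hence uniformly, as $t\to\infty$.
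\item Every coexistence state is linearly stable.
\end{enumerate}
\end{theorem}

\subsection{Existence of a saturated state}

\noindent The barrier below is a variant of the one in \cite{FL}. Adding a
small immigration term is the device used in \cite{HS} for ordinary
differential equations.

\begin{lemma}\label{le4.2}
If $b^+c^+<ad$ on $\bar\Om$, then every solution of \eqref{1.2} with bounded
data is bounded, and there is a saturated steady state.
\end{lemma}
\begin{proof}
Choose $r\in\cC^2(\bar\Om)$ slightly above $c^+/d$, so that $c^+<dr$ and
$b^+r<a$ on $\bar\Om$. Let $\phi\in\cC^2(\bar\Om)$ equal
$-\operatorname{dist}(\cdot,\partial\Om)$ near $\partial\Om$, and set
$W:=Re^{K\phi}(1,r)$ with $R>0$. Fix $K$ so large that $\cB_iW_i\ge0$ for
$i=1,2$. For all large $R$, with $\cL_iW_i$ computed pointwise,
\[
d_1\cL_1W_1\ge1+W_1(\lambda-aW_1+b^+W_2),\qquad
d_2\cL_2W_2\ge1+W_2(\mu+c^+W_1-dW_2),
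\]
because the coefficients of $R^2$ on the right are negative on $\bar\Om$. Take
$m$ so large that $\sigma[d_i\cL_i+m]>0$ and that $G_i(u):=u_i(f_i(u)+m)$
increases with $u_i$ for $0\le u\le W$. Then
\begin{equation}\label{4.3}
0\le G_i(u)\le(d_i\cL_i+m)W_i-1\qquad\text{whenever }0\le u\le W .
\end{equation}
If $0\le u(0)\le W$, then by \eqref{4.3} and linear comparison the Picard
iterates for $\partial_tu_i+(d_i\cL_i+m)u_i=G_i(u)$ stay between $0$ and $W$.
So does their limit $u$. As $R$ is arbitrarily large, the first assertion
follows.

For $0<\eps\le1$, \eqref{4.3} also shows that the compact map
\[
u\mapsto\big((d_i\cL_i+m)^{-1}(G_i(u)+\eps)\big)_{i=1,2}
\]
sends $\{u\in\cC(\bar\Om)^2:0\le u\le W\}$ into itself. By the Schauder theorem
it has a fixed point $U^\eps$, that is,
\[
\big(d_i\cL_i-f_i(U^\eps)\big)U_i^\eps=\eps .
\]
Testing with $\varphi/d_i$, where $\varphi\gg0$ is the principal eigenfunction
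of the operator on the left, gives $\sigma[d_i\cL_i-f_i(U^\eps)]>0$. By
compactness, $U^\eps$ converges uniformly to a steady state along some sequence
$\eps\downarrow0$. By (E1), this state is saturated.
\end{proof}

\subsection{The Lyapunov functional}

\noindent Assume (H), fix a saturated state $U$, and define
\[
E(u):=\sum_{i=1}^2\int_\Om\rho_iH(u_i,U_i),\qquad
H(s,k):=\int_k^s\frac{|z-k|\,(z-k)}{z}\,dz\ge0 .
\]
Thus $H(s,0)=s^2/2$. For $k>0$ we have $H(s,k)=k^2H(s/k,1)$, which tends to
$+\infty$ as $s\downarrow0$, and $\partial_sH(s,k)=k\,g(s/k)$, where
\[
g(w):=\frac{|w-1|\,(w-1)}{w},\qquad g'(w)=|1-w^{-2}| .
\]
So $g$ is of class $\cC^1$ and strictly increasing on $(0,\infty)$. If
$U_i\gg0$, then $\rho_iU_i\cT_iv=\xi_i(U_i\cL_iv-v\cL_iU_i)$, and \eqref{2.2}
reads
\begin{equation}\label{4.4}
\int_\Om\rho_iU_i\,\zeta\,\cT_iv
=\xi_i\int_\Om U_i^2\Big\langle A_i\nabla\frac v{U_i},\nabla\zeta\Big\rangle .
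\end{equation}

\begin{lemma}\label{le4.3}
Let $u$ be a bounded solution of \eqref{1.2} such that $u_i(0)\ne0$ whenever
$U_i\ne0$. Then $E(u(t))$ is finite and nonincreasing for $t>0$. It is constant
only if $u(t)=U$ for all $t>0$.
\end{lemma}
\begin{proof}
With $y:=u-U$, the system reads
\begin{equation}\label{4.5}
\partial_tu_i+\cT_iu_i=-u_i(My)_i .
\end{equation}
If $U_i\gg0$, then by (P) the quotient $w_i:=u_i/U_i$ stays between positive
constants on compact subintervals of $t>0$. So $E(u(t))$ is finite and
$\partial_s^2H(u_i,U_i)$ is bounded there, which allows us to differentiate
under the integral sign. Multiply \eqref{4.5} by $\rho_ih_i$, where
$h_i:=\partial_sH(u_i,U_i)$. Since $h_iu_i=|y_i|y_i$, we obtain
\begin{equation}\label{4.6}
-\frac{d}{dt}E(u)=I_1+I_2+\int_\Om S(x,y),\qquad
I_i:=\int_\Om\rho_ih_i\,\cT_iu_i .
\end{equation}
The last integral of the sum is nonnegative by \eqref{4.1}. For $I_i$ there
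are two cases.
\begin{itemize}
\item If $U_i\gg0$, then $h_i=U_ig(w_i)$, and \eqref{4.4} gives
\[
I_i=\xi_i\int_\Om U_i^2g'(w_i)\langle A_i\nabla w_i,\nabla w_i\rangle\ge0 .
\]
Equality implies $\nabla g(w_i)=0$, so that $u_i(t)$ is a multiple of $U_i$.
\item If $U_i=0$, then $h_i=u_i$, and $I_i\ge0$ by \eqref{2.1}, because
$\sigma[\cT_i]\ge0$. By (E1), equality implies $\cT_iu_i=0$.
\end{itemize}
Hence $E(u(t))$ is nonincreasing.

Suppose that it is constant, so that the three terms on the right of
\eqref{4.6} vanish for all $t>0$. In both cases above, $\cT_iu_i=0$, and
$y_i(\cdot,t)$ vanishes either everywhere or nowhere in $\Om$. It therefore
suffices to show that $y(x_0,t)=0$. At the point $x_0$, by \eqref{4.5},
\eqref{4.1} and continuity,
\[
y_i'=-u_i(My)_i,\qquad S(x_0,y)=P(x_0,|y_1|,|y_2|)=0 .
\]
The cubic form $P(x_0,\cdot,\cdot)$ is positive on both positive semiaxes. So
the last equation confines $y$ to finitely many lines through the origin, none
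of which is an axis. On a time interval where $y\ne0$, we would thus have
$y'=\gamma(t)y$ and $y_1y_2\ne0$. Then $u_1,u_2>0$, since $u_i=y_i$ when
$U_i=0$, and
\[
0=S(x_0,y)=-\gamma\sum_{i=1}^2\rho_i\frac{|y_i|^3}{u_i}.
\]
This gives $\gamma=0$, hence $My=0$, which contradicts $\det M(x_0)>0$.
\end{proof}

\subsection*{Proof of Theorem \ref{th4.1}}

a) This is LaSalle's invariance argument. Let $U$ be any saturated state, and
let $u_1(0),u_2(0)\gneq0$. By Lemmas \ref{le4.2} and \ref{le4.3}, such a $U$
exists, $u$ is bounded, and $E(u(t))$ decreases to a finite limit $E_\infty$.
Given $t_n\to\infty$, pass to a subsequence along which $u(t_n-1)$ converges in
$X_1\times X_2$, and let $v$ be the solution starting from the limit.

If $U_i\ne0$, then $v_i(0)\ne0$, since otherwise Fatou's lemma would give
$E(u(t_n-1))\to\infty$. For such $i$ and each $t>0$, the quotient
$u_i(t_n-1+t)/U_i$ therefore converges uniformly to $v_i(t)/U_i$, which lies
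between positive constants. It follows that $E(v(t))=E_\infty$ for all $t>0$.
By Lemma \ref{le4.3}, $v(t)=U$, and so $u(t_n)\to v(1)=U$. This proves that
$u(t)\to U$. Since a solution has only one limit, the saturated state is
unique.

b) The multiplier here is a complex version of the one in \cite{HN,FL}. Let $U$
be a coexistence state, let $\varphi\ne0$ solve \eqref{4.2}, and put
$w_i:=\varphi_i/U_i$. Multiply \eqref{4.2} by $\rho_iU_i|w_i|\bar w_i$,
integrate, add and take real parts. By \eqref{4.4},
\begin{multline*}
\re\tau\sum_i\int_\Om\rho_iU_i^2|w_i|^3=\int_\Om S(x,\varphi)\\
+\sum_i\xi_i\int_\Om U_i^2|w_i|\Big(\langle A_i\nabla w_i,\nabla\bar w_i\rangle
+\langle A_i\nabla|w_i|,\nabla|w_i|\rangle\Big).
\end{multline*}
Suppose that $\re\tau\le0$. Then each term on the right vanishes. As
$\nabla w_i=0$ almost everywhere on $\{w_i=0\}$, both $w_i$ are constant. Hence
$\cT_i\varphi_i=0$ and $\varphi(x_0)\ne0$. By \eqref{4.2}, $\tau$ is then an
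eigenvalue of the real matrix $\operatorname{diag}(U_1,U_2)M$ at $x_0$. This
matrix has positive trace and determinant, so $\re\tau>0$, a contradiction.
\hfill$\Box$

\section{Uniqueness of coexistence states in symbiotic and competitive systems}
\label{s5}

\noindent It remains to translate Theorem \ref{th4.1} into the terms of
\cite{FL}. The functions $F_\pm$ enter as the roots of a discriminant.

\begin{lemma}\label{le5.1}
If $b$ and $c$ do not vanish on $\bar\Om$, then \eqref{1.3} implies {\rm(H)}.
\end{lemma}
\begin{proof}
The point $x_0$ exists because $\kappa\lneq1$. Take $\xi_1:=1$,
$\xi_2:=\min_{\bar\Om}\omega F_+(\kappa)>0$ and $\eta:=\xi_2/\omega$, so that
$F_-(\kappa)\le\eta\le F_+(\kappa)$. By homogeneity and continuity, it suffices
to consider $s_2=1$ and $s_1=zd/|c|$ with $z\ge0$. There,
\[
P=\frac{ad^3}{d_1|c|^3}\,\big(z^3-\kappa z^2-\eta z+\eta\big).
\]
The cubic in parentheses is positive at $z=0$. If it were negative at some
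$z>0$, it would have three distinct real roots. But its discriminant is
\[
\eta\big[4\eta^2-(27-18\kappa-\kappa^2)\eta+4\kappa^3\big]
=4\eta\,(\eta-F_-(\kappa))(\eta-F_+(\kappa))\le0 .\qedhere
\]
\end{proof}

With Theorem \ref{th4.1} b), this already gives the linear stability asserted
in \cite[Th. 5.1, Cor. 5.2, Th. 6.1]{FL}. The expression in square brackets
equals $4\kappa^3+\kappa^2+18\kappa-23\le0$ at $\eta=1$, and $\kappa^3$ times
this number at $\eta=\kappa^3$. Thus $F_-(\kappa)\le\kappa^3\le1\le F_+(\kappa)$.
As noted in \cite{FL}, \eqref{1.3} therefore holds if $\kappa\lneq1$ and
$\omega\kappa^j$ is constant for some $j\in\{0,1,2,3\}$.

Next we identify the remaining steady states. Put
$\sigma_1:=\sigma[d_1\cL_1-\lambda]$ and $\sigma_2:=\sigma[d_2\cL_2-\mu]$. For
$b=c=0$, Theorem \ref{th4.1} gives a unique saturated state
$(\theta_1,\theta_2)$. Hence the $i$-th uncoupled equation has the unique
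positive steady state $\theta_i$ if $\sigma_i<0$, while it has none, and
$\theta_i=0$, if $\sigma_i\ge0$. For general $b$ and $c$, the \emph{semitrivial}
states are thus $(\theta_1,0)$, if $\sigma_1<0$, and $(0,\theta_2)$, if
$\sigma_2<0$. The state $(0,0)$ is saturated precisely when neither exists.

At $(0,0)$ the problem \eqref{4.2} is diagonal, with entries $\cT_1$ and
$\cT_2$. At a semitrivial state $(\theta_1,0)$ it is triangular, with diagonal
entries $\cT_1+a\theta_1$ and $\cT_2$, and
$\sigma[\cT_1+a\theta_1]>\sigma[\cT_1]=0$. The other semitrivial state is
symmetric. Consequently, under (H), \emph{a steady state is saturated if, and
only if, it is not linearly unstable}.

Below, ``globally attractive'' refers to the convergence in Theorem
\ref{th4.1} a). The next result contains \cite[Th. 5.3]{FL}, because
$\max(c/d)<\min(a/b)$ implies $\kappa<1$ on $\bar\Om$.

\begin{theorem}\label{th5.2}
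Assume that $b,c>0$ and $\kappa<1$ on $\bar\Om$, and that \eqref{1.3} holds.
\begin{enumerate}[{\rm a)}]
\item If there is a linearly unstable semitrivial state, then \eqref{1.2} has
exactly one coexistence state, which is linearly stable and globally
attractive.
\item Otherwise there is no coexistence state, and a trivial or semitrivial
state is globally attractive.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{th4.1} applies. In case a), say that $(\theta_1,0)$ is semitrivial
and linearly unstable. Then neither it nor $(0,0)$ is saturated. Nor is
$(0,\theta_2)$, because $\sigma[d_1\cL_1-\lambda-b\theta_2]\le\sigma_1<0$. So the
unique saturated state is a coexistence state. In case b), either some
semitrivial state is saturated, or there is no semitrivial state and $(0,0)$ is
saturated. Both conclusions follow, since all coexistence states are saturated.
\end{proof}

The last result is \cite[Th. 6.2]{FL}, where the competition rates $-b$ and
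$-c$ are denoted by $b$ and $c$.

\begin{theorem}\label{th5.3}
Assume that $b,c<0$ on $\bar\Om$ and that \eqref{1.3} holds.
\begin{enumerate}[{\rm a)}]
\item If there are two semitrivial states and both are linearly unstable, then
\eqref{1.2} has exactly one coexistence state, which is linearly stable.
\item Otherwise there is no coexistence state.
\item At most one semitrivial state is linearly stable.
\item Any steady state that is not linearly unstable is globally attractive.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{th4.1} applies, as $b^+c^+=0$, and gives c) and d) at once. In case
a), no trivial or semitrivial state is saturated, so the unique saturated state
is a coexistence state. In case b), either some semitrivial state is saturated,
or one of them does not exist, say $\sigma_2\ge0$. In the latter event
$\sigma[d_2\cL_2-\mu-c\theta_1]\ge\sigma_2\ge0$, so $(\theta_1,0)$ is saturated,
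whether or not $\theta_1=0$. By uniqueness, there is no coexistence state.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th4.1} never uses that the semiflow preserves an
order. So it also covers predator-prey interactions in any dimension, for
instance when $a,b,c,d,d_1,d_2$ are constants with $0<-bc<ad$ and $\lambda,\mu$
are arbitrary. For the uniqueness problem in such models, see
J. L\'opez-G\'omez \& E. Mu\~noz-Hern\'andez \cite{LM}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems
in ordered Banach spaces, SIAM Rev. 18 (1976) 620--709.

\bibitem{BL} X. Bai, F. Li, Classification of global dynamics of competition
models with nonlocal dispersals I: Symmetric kernels, arXiv:1704.02728.

\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta, L. Nirenberg, Variational
methods for indefinite superlinear homogeneous elliptic problems, NoDEA
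Nonlinear Differential Equations Appl. 2 (1995) 553--572.

\bibitem{BH} K. J. Brown, P. Hess, Stability and uniqueness of positive
solutions for a semi-linear elliptic boundary value problem, Differential
Integral Equations 3 (1990) 201--207.

\bibitem{FL} S. Fern\'andez-Rinc\'on, J. L\'opez-G\'omez, The Picone identity:
A device to get optimal uniqueness results and global dynamics in Population
Dynamics, Nonlinear Anal. Real World Appl. 60 (2021) 103285; arXiv:1911.05066.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

\bibitem{Goh} B. S. Goh, Global stability in many-species systems, Amer. Nat.
111 (1977) 135--143.

\bibitem{GL} R. G\'omez-Re\~nasco, J. L\'opez-G\'omez, The uniqueness of the
stable positive solution for a class of superlinear indefinite reaction
diffusion equations, Differential Integral Equations 14 (2001) 751--768.

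\bibitem{HN} X. He, W.-M. Ni, Global dynamics of the Lotka--Volterra
competition-diffusion system: Diffusion and spatial heterogeneity I, Comm. Pure
Appl. Math. 69 (2016) 981--1014.

\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations,
Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{HS} J. Hofbauer, K. Sigmund, Evolutionary Games and Population
Dynamics, Cambridge University Press, Cambridge, 1998.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear
and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.

\bibitem{LG} J. L\'opez-G\'omez, Linear Second Order Elliptic Operators, World
Scientific, Singapore, 2013.

\bibitem{LM} J. L\'opez-G\'omez, E. Mu\~noz-Hern\'andez, Uniqueness of
coexistence states in diffusive predator-prey models, at the occasion of the
100th anniversary of the first publication of V. Volterra on the predator-prey
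system, arXiv:2611.24855.

\bibitem{NSW} W. Ni, J. Shi, M. Wang, Global stability of nonhomogeneous
equilibrium solution for the diffusive Lotka--Volterra competition model,
arXiv:1909.00537.

\bibitem{Nit} R. Nittka, Regularity of solutions of linear second order elliptic
and parabolic boundary value problems on Lipschitz domains, J. Differential
Equations 251 (2011) 860--880.

\bibitem{Pi} M. Picone, Sui valori eccezionali di un parametro da cui dipende
un'equazione differenziale lineare ordinaria del second'ordine, Ann. Scuola
Norm. Sup. Pisa 11 (1910) 1--144.

\bibitem{TA} Y. Takeuchi, N. Adachi, The existence of globally stable equilibria
of ecosystems of the generalized Volterra type, J. Math. Biol. 10 (1980)
401--415.
\end{thebibliography}

\end{document}
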